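\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\proof}{\noindent{\bf Proof. }}
\newcommand{\ep}{\hfill$\Box$\medskip}

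\title{Super-replication under partial transaction costs: a general price
formula and the exact range of the buy-and-hold principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the super-replication of European claims in a diffusion market where
some exchanges are free and the others bear proportional costs. Bentahar and
Bouchard (2004) proved that it is optimal to make all costly trades at the
initial date, under three hypotheses bearing on the costs, the volatility and
the pay-off. We remove the hypotheses on the costs and on the pay-off, and we
replace the one on the volatility by a condition which is necessary and
sufficient. Whether or not this condition holds, we identify the price. It is
the value of an uncertain volatility problem, in which the covariance of the
freely traded relative prices ranges over the convex hull of its values on one
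bid-ask window.
\end{abstract}

\noindent{\sl Key words:} partial transaction costs, super-replication,
buy-and-hold strategies, uncertain volatility.

\section{Introduction}

Davis and Clark (1994) conjectured that, in the Black and Scholes model with
proportional transaction costs, nothing cheaper than one share super-replicates
a call. This was proved by Soner, Shreve and Cvitani\'c (1995) and by Levental
and Skorohod (1997). The underlying principle is that an optimal super-hedge of
a European claim trades only at the initial date. It was extended to general
pay-offs by Cvitani\'c, Pham and Touzi (1999) and to several assets by Bouchard
and Touzi (2000). Guasoni, R\'asonyi and Schachermayer (2008) and Blum (2009)
obtained the corresponding face-lifting formula for continuous prices with
conditional full support, and Dolinsky and Soner (2017) treated path-dependent
claims under the same condition. In these works every dynamic trade is costly.

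Bentahar and Bouchard (2004) considered diffusion markets in which the
num\'eraire and some risky assets $S^f$ are exchanged for free, while the other
assets $S^c$ bear costs. Their Theorem 4.1 states that it is optimal to hold a
constant number of each costly asset and to trade dynamically in $S^f$ only. To
our knowledge it is still the most general result of this kind for partial
costs. It rests on three hypotheses:
\begin{itemize}
\item[$(H\lambda)$] there is no free exchange involving one of the assets $S^c$;
\item[$(H\sigma)$] the volatility of $S^f$ does not depend on $S^c$;
\item[$(Hg)$] the pay-off is lower semicontinuous, and its face-lift is
continuous with linear growth.
\end{itemize}

We work in the same diffusion framework without any of them. An arbitrary cost
matrix splits the assets into zones, inside which trading is free. We show that
transfers between zones can be confined to the initial date, for all Borel
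claims and all initial data, if and only if the convex hull of the covariances
of the freely traded relative prices over a bid-ask window does not depend on
the position of the window (Theorem \ref{thm:main}). This is strictly weaker
than $(H\sigma)$, and it involves the size of the costs. We also compute the
price when the condition fails (Theorem \ref{thm:price}). The optimal hedge may
then trade the costly asset continuously, and buy-and-hold may be more expensive
by an arbitrarily large factor.

Several ideas come from earlier work. The fictitious markets are those of
Bouchard and Touzi (2000). A control problem with unbounded volatility in the
costly directions already appears in Bentahar and Bouchard (2004); here the
volatility in the free directions becomes uncertain too, in the sense of
Avellaneda, Levy and Par\'as (1995) and Lyons (1995). Our dual formulation
follows the scheme of Kabanov and Last (2002) and Campi and Schachermayer
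(2006). As their strategies have finite variation, we combine it with an
optional decomposition in the manner of El Karoui and Quenez (1995) and Kramkov
(1996). In place of viscosity solutions, we steer the costly prices by a change
of measure, as Dolinsky and Neufeld (2018), following Kusuoka, do for a
stochastic volatility. We also use the chattering method of relaxed control, see
El Karoui, Nguyen and Jeanblanc-Picqu\'e (1987). A criterion of a similar
nature, for portfolio constraints, is due to Chassagneux, Elie and Kharroubi
(2015). We do not treat general processes with conditional full support.

Sections \ref{sec:not} and \ref{sec:model} contain the notations and the model,
and Section \ref{sec:main} the results and an example. The dual formulation is
established in Section \ref{sec:dual} and the main lower bound in Section
\ref{sec:lower}. Section \ref{sec:proofs} completes the proofs.

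\section{Notations}\label{sec:not}

We write $\cdot$ for the scalar product, $'$ for transposition, $\M^{n,p}$ for
the $n\times p$ matrices and $\Sigma^i$ for the $i$-th row of a matrix $\Sigma$.
Logarithms and exponentials of vectors are taken componentwise, and
$\Oc:=(0,\infty)^d$. The letter $c$ denotes a constant which may change from
line to line. Filtrations satisfy the usual conditions.

The assets $0,\dots,d$ are partitioned into {\sl zones} $I_0,\dots,I_m$, with
$1\le m\le d$ and $0\in I_0$. Asset $i$ lies in zone $k(i)$. We fix a reference
asset $i_k\in I_k$ in each zone, with $i_0=0$. Vectors of $\R^{1+m}$ are indexed
by $0,\dots,m$. The canonical basis is $(\one_k)$, and $\one:=\sum_k\one_k$.

Let $\Ec:=\{1\}\times(0,\infty)^m$ and $e(y):=(1,e^{y^1},\dots,e^{y^m})$ for
$y\in\R^m$. For $\xi\in\Ec$ and $s\in\Oc$ we set, with $s^0:=1$,
\[
\xi\odot s:=(\xi^{k(i)}s^i)_{1\le i\le d},\qquad
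s/\xi:=(s^i/\xi^{k(i)})_{1\le i\le d},\qquad
N(s):=\Big(\sum_{i\in I_k}s^i\Big)_{0\le k\le m}.
\]
Thus $N^k$ is the price of the basket made of one unit of each asset of zone
$k$. Finally, $J\in\M^{d,m}$ and $\Pi\in\M^{d-m,d}$ are defined by
\[
(Jy)^i:=y^{k(i)},\qquad
\Pi u:=(u^i-u^{i_{k(i)}})_{i\notin\{i_0,\dots,i_m\}},\qquad y^0:=u^0:=0 .
\]
Then $\ln(e(y)\odot s)=\ln s+Jy$ and $\ker\Pi={\rm Im}\,J$. The vector
$\Pi\ln s$ lists the logarithms of the relative prices inside the zones. If
$m=d$, all conditions involving $\Pi$ are void.

\section{The model}\label{sec:model}

Let $W$ be a $d$-dimensional Brownian motion on $(\Omega,\Fc,\P)$, with
augmented natural filtration $(\Fc_t)_{t\le T}$.

\subsection{The financial market}

The prices are $S^0=1$ and
\begin{equation}\label{eq:S}
dS(t)=\diag[S(t)]\,\sigma(t,S(t))\,dW(t),\qquad S(0)\in\Oc .
\end{equation}
Throughout, $\sigma:[0,T]\times\Oc\to\M^{d,d}$ is continuous, bounded,
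invertible, and locally Lipschitz in $s$ uniformly in $t$. We put $\sigma^0:=0$
and $N(t):=N(S(t))$. The process $S$ is a square integrable martingale. To treat
discontinuous claims we use two classical properties of such locally uniformly
elliptic diffusions, see Aronson (1968), Stroock and Varadhan (1979) and
Bogachev et al.\ (2015).
\begin{itemize}
\item[(F1)] For $t<T$ and bounded Borel $f$, the map
$s\mapsto\E[f(S(T))\,|\,S(t)=s]$ is continuous.
\item[(F2)] $S(t)$ has a density $\pi(t,s)$ which is positive and continuous on
$(0,T]\times\Oc$.
\end{itemize}

Trading inside a zone is free. To credit zone $l$ with one unit of money, one
debits $1+\lambda^{kl}$ from zone $k$. Here $\lambda^{kl}\ge0$,
$\lambda^{kk}=0$, and
\begin{equation}\label{eq:lambda}
1+\lambda^{kl}\le(1+\lambda^{kj})(1+\lambda^{jl}),\qquad
\lambda^{kl}+\lambda^{lk}>0\ \mbox{ for }k\ne l .
\end{equation}

\begin{Remark}{\rm
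1. Condition (\ref{eq:lambda}) is no restriction. Given any non-negative costs
between the $1+d$ assets, replace each of them by the cost of the cheapest
route, and define the zones as the classes of assets which are freely
exchangeable in both directions. Only the frictionless market, $m=0$, is left
out. Hypothesis $(H\lambda)$ is the case where $I_1,\dots,I_m$ are singletons.

2. Bentahar and Bouchard (2004) take $\diag[s]\sigma$ Lipschitz on the closed
orthant. Since its $i$-th row vanishes on $\{s^i=0\}$, their $\sigma$ is
bounded. They also use the continuity of $\sigma$, so their model is covered.}
\end{Remark}

As in Kabanov (1999), the solvency cone $K\subset\R^{1+m}$ is generated by the
vectors $(1+\lambda^{kl})\one_k-\one_l$. It contains $\R^{1+m}_+$, since round
trips destroy money. We write $x_1\succeq x_2$ if $x_1-x_2\in K$, and set
\[
K^*:=\{\xi\in\R^{1+m}_+:\ \xi^l\le(1+\lambda^{kl})\xi^k\mbox{ for all }k,l\},
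\qquad \Lambda:=\{\xi\in K^*:\ \xi^0=1\}.
\]
Then $x\succeq0$ if and only if $\xi\cdot x\ge0$ for all $\xi\in\Lambda$. The
compact set $\Lambda\subset\Ec$ contains $\one$. By (\ref{eq:lambda}) it has a
largest element $\overline\xi:=(1+\lambda^{0k})_k$ and a smallest element
$\underline\xi:=(1/(1+\lambda^{k0}))_k$, and the vector
$\xi_\circ:=(\sum_k(1+\lambda^{kl}))_l$ is interior to $K^*$. Hence
$|x|\le c\,\xi_\circ\cdot x$ on $K$, and
$D_\Lambda:=\{y\in\R^m:e(y)\in\Lambda\}$ is a compact convex polytope with
non-empty interior.

A {\sl portfolio} starting from $x\in\R^{1+m}$ is a c\`adl\`ag adapted process
$X$ such that
\[
X^k(t)=x^k+\sum_{i\in I_k}\int_0^t\phi^i\,dS^i+L^k(t),\qquad
X^k=\sum_{i\in I_k}\phi^iS^i\quad dt\otimes d\P\mbox{-a.e.}
\]
Here $\phi$ is predictable with $\int_0^T|\phi|^2dt<\infty$, and $L$ is adapted
and right-continuous, with $L(0-)=0$ and increments in $-K$. Thus $X^k$ is the
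amount held in zone $k$, and $L$ is the net effect of the transfers between
zones.

\subsection{The super-replication problem}

The class $\Ac$ of {\sl admissible} portfolios consists of those which satisfy
$X\succeq-cN$ for some $c$. The {\sl buy-and-hold} class $\Ac^{BH}$ consists of
the admissible portfolios such that $L(t)=L(0)$ for all $t$, and
$X^k\ge-c\,\one\cdot N$ for each $k$. The last requirement gives each of the
separated accounts its own credit line. It is automatic under $(H\lambda)$,
since the accounts $k\ge1$ then contain a constant number of shares.

For an $\Fc_T$-measurable vector $H$, let $\Gamma(H)$ be the set of all $x$ from
which some $X\in\Ac$ achieves $X(T)\succeq H$. A {\sl claim} is a Borel map
$g:\Oc\to\R^{1+m}$ with $g\succeq-cN$ for some $c$. It is a {\sl cash claim} if
$g=g^0\one_0$. We write
\[
\Gamma(g):=\Gamma(g(S(T))),\qquad p(g):=\inf\{w\in\R:\ w\one_0\in\Gamma(g)\},
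\]
and define $\Gamma^{BH}$ and $p^{BH}$ in the same way from $\Ac^{BH}$. Holding
$b^k$ extra baskets in each zone $k$ shows that, for both classes and all
$b\in\R^{1+m}$,
\begin{equation}\label{eq:shift}
\Gamma(H+\diag[N(T)]b)=\Gamma(H)+\diag[N(0)]b .
\end{equation}
Every claim is therefore reduced to one with $g\succeq0$.

\section{The characterization}\label{sec:main}

The covariance of the freely traded relative log-prices is
\[
\alpha(t,s):=\Pi\,\sigma(t,s)\sigma(t,s)'\,\Pi' .
\]
For a compact set $\Xi\subset\Ec$, define
\[
A_\Xi(t,z):={\rm conv}\{\alpha(t,z/\xi):\ \xi\in\Xi\}.
\]
The set $\{z/\xi:\xi\in\Lambda\}$ is the {\sl bid-ask window} of $z$. It
consists of the quoted prices for which $z$ is a possible shadow price.

Let $\Mc_\Xi(z)$ be the family of all continuous $\Oc$-valued martingales $Z$
with $Z(0)=z$, on arbitrary filtered probability spaces, such that
\[
d\langle\ln Z\rangle(t)=a(t)\,dt\qquad\mbox{with}\qquad
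\Pi a(t)\Pi'\in A_\Xi(t,Z(t))\quad\mbox{a.e.}
\]
For a lower semicontinuous claim $g$, set
\[
G(z):=\sup_{\xi\in\Lambda}\xi\cdot g(z/\xi),\qquad
v_\Xi(z):=\sup_{Z\in\Mc_\Xi(z)}\E[G(Z(T))].
\]
Finally, with $\Xi_n:=\{1\}\times[1/n,n]^m$, let $v:=v_\Lambda$ and
$\bar v:=\sup_nv_{\Xi_n}$.

\subsection{Main results}

The relevant condition is

\medskip
\noindent$(HA)$: \quad $\alpha(t,z/\eta)\in A_\Lambda(t,z)$ \ for all
$t\le T$, $z\in\Oc$ and $\eta\in\Ec$.
\medskip

\noindent Equivalently, $A_\Lambda(t,z)$ depends on $z$ only through
$\Pi\ln z$. In the next statement, {\sl initial data} means a starting date
$t_0$, a price $S(t_0)\in\Oc$ and a maturity $T_0$, with $0\le t_0<T_0\le T$.

\begin{Theorem}\label{thm:main}
The following are equivalent.

\noindent{\rm(i)} Condition $(HA)$ holds.

\noindent{\rm(ii)} For all initial data and every Borel claim,
$\Gamma(g)=\Gamma^{BH}(g)$. In particular $p(g)=p^{BH}(g)$, and this price, if
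finite, is attained by a buy-and-hold portfolio.

\noindent{\rm(iii)} For all initial data and every bounded continuous cash
claim, $p(g)=p^{BH}(g)$.
\end{Theorem}

This will be deduced from the following formulas, which hold in every case.

\begin{Theorem}\label{thm:price}
{\rm(i)} For every lower semicontinuous claim $g$,
\begin{align*}
\Gamma(g)&=\{x:\ \xi\cdot x\ge v(\xi\odot S(0))\mbox{ for all }\xi\in\Lambda\},\\
\Gamma^{BH}(g)&=\{x:\ \xi\cdot x\ge\bar v(\xi\odot S(0))
\mbox{ for all }\xi\in\Lambda\}.
\end{align*}
In particular $p(g)=\sup_{\xi\in\Lambda}v(\xi\odot S(0))$ and
$p^{BH}(g)=\sup_{\xi\in\Lambda}\bar v(\xi\odot S(0))$.

\noindent{\rm(ii)} Let $g\succeq0$ be a Borel claim. For $n\ge2$, let $g_n$ be
the bounded continuous claim
\[
g_n(s):=\E\big[g(S(T))1_{\{|g(S(T))|\le n\}}\,\big|\,S(T_n)=s\big],
\]
with maturity $T_n:=T-T/n$. Then $\Gamma(g)=\bigcap_n\Gamma(g_n)$ and
$\Gamma^{BH}(g)=\bigcap_n\Gamma^{BH}(g_n)$.
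\end{Theorem}

The explicit formula of Bentahar and Bouchard (2004) extends as follows.

\begin{Corollary}\label{cor}
Let $I_0=\{0,\dots,d_f\}$ and $I_k=\{d_f+k\}$ for $k\ge1$. Write $s=(s^f,s^c)$
accordingly, and assume that $\alpha$ does not depend on $s^c$. Then, for every
Borel claim,
\[
p(g)=\min_{\Delta\in\R^m}\Big\{\E[C(S^f(T);\Delta)]
+\max_{\xi\in\Lambda}\xi\cdot(0,\diag[\Delta]S^c(0))\Big\},
\]
where, with the essential supremum taken for the Lebesgue measure,
\[
C(s^f;\Delta):=\mathop{\rm ess\,sup}_{s^c}\ell_\Delta(s^f,s^c),\qquad
\ell_\Delta(s):=\max_{\xi\in\Lambda}\xi\cdot\big(g(s)-(0,\diag[\Delta]s^c)\big).
\]
\end{Corollary}

\begin{Remark}{\rm
1. If $g$ is lower semicontinuous, then
$C(s^f;\Delta)=\sup_{z^c}\{G(s^f,z^c)-\Delta\cdot z^c\}$. This is the function
used by Bentahar and Bouchard (2004), whose Theorem 4.1 and Corollary 4.1 are
thus recovered.

2. Condition $(HA)$ holds whenever $\alpha(t,s)$ depends on $s$ only through
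$\Pi\ln s$. Letting the costs go to zero, one sees that this is the only case in
which it holds for all cost matrices with the given zones.

3. The necessity of $(HA)$ is a statement about all initial data; we make no
such claim for one fixed triple $(t_0,S(t_0),T_0)$. If $\sigma$ does not depend
on $t$, a time shift shows that $T_0=T$ suffices in (iii).}
\end{Remark}

\subsection{Example}

Take $d=2$, $I_0=\{0,1\}$ and $I_1=\{2\}$. Let $\sigma$ be diagonal with entries
$\sqrt{f(s^c)}$ and $1$, and put $\varkappa:=(1+\lambda^{01})(1+\lambda^{10})$.
Then $(HA)$ holds if and only if $f$ takes all its values on each interval
$[u,\varkappa u]$.

\medskip
\noindent1. Let $f(u)=2+\sin(2\pi\ln u/r)$, with $r>0$. Although $(H\sigma)$
fails, buy-and-hold is optimal for all claims and initial data exactly when
$\ln\varkappa\ge r$.

\medskip
\noindent2. Let $f(u)=u/(1+u)$, and consider the cash claim
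$g^0(s)=-2\ln(s^f/S^f(0))$. For $Z\in\Mc_\Lambda(z)$, Jensen's inequality gives
\[
\E[G(Z(T))]=\E\int_0^Ta^{11}dt\le\E\int_0^Tf((1+\lambda^{10})Z^c)\,dt
\le Tf((1+\lambda^{10})z^c)
\]
when $z^f=S^f(0)$, and this bound is attained with a constant $Z^c$. The same
computation applies to $\Xi_n$, with $n$ in place of $1+\lambda^{10}$. Hence,
with $u_0:=\varkappa S^c(0)$,
\[
p(g)=Tf(u_0),\qquad p^{BH}(g)=T .
\]
The ratio $p^{BH}(g)/p(g)=1+1/u_0$ is arbitrarily large. An optimal hedge keeps
the amount $-2$ in $S^f$, buys $(1+\lambda^{10})Tf'(u_0)$ shares of $S^c$ at
time $0$, and sells them at constant speed. Indeed, starting from $Tf(u_0)$, it
ends with the cash amount
\[
g^0(S(T))+\int_0^T\big[f(u_0)+f'(u_0)(S^c-u_0)-f(S^c)\big]dt\ \ge\ g^0(S(T)).
\]

\section{Fictitious markets}\label{sec:dual}

We treat the two classes of portfolios together. In the {\sl dynamic case} we
use $\Ac$ and put $\tilde K:=K$. In the {\sl buy-and-hold case} we use
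$\Ac^{BH}$ and put $\tilde K:=\R^{1+m}_+$, so that $\tilde K^*=\R^{1+m}_+$. In
this section and the next, portfolios and the sets $\Gamma$ refer to the class
under consideration.

Let $\Zc$ be the set of continuous adapted $\tilde K^*$-valued processes $\xi$
such that $\xi^{k(i)}S^i$ is a martingale for $i=0,\dots,d$. These are It\^o
processes, and they include the constants of $\tilde K^*$. Let $\Zc_0$ be the
subset of those for which $\xi(0)$ and $\xi(T)$ belong to $K^*$.

\begin{Proposition}\label{prop:dual}
Let $H\succeq0$. Then $x\in\Gamma(H)$ if and only if
$\E[\xi(T)\cdot H]\le\xi(0)\cdot x$ for all $\xi\in\Zc_0$. In particular
$\Gamma(H)$ is closed.
\end{Proposition}

We shall use the following identity. For a portfolio $X$ and a continuous It\^o
process $\xi$, integration by parts gives
\begin{equation}\label{eq:parts}
\xi(t)\cdot X(t)=\xi(0)\cdot X(0)+\sum_{i=0}^d\int_0^t\phi^i\,d(\xi^{k(i)}S^i)
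+\int_{(0,t]}\xi\cdot dL .
\end{equation}
The last term is non-increasing as long as $\xi$ stays in $\tilde K^*$.

\begin{Lemma}\label{lem:pos}
If $X(T)\succeq0$, then $X$ takes its values in $\tilde K$, and $\xi\cdot X$ is
a non-negative supermartingale for each $\xi\in\Zc$.
\end{Lemma}

\proof By (\ref{eq:parts}), the second assertion follows from the first. In the
dynamic case, for constant $\xi\in K^*$, the local supermartingale $\xi\cdot X$
dominates the martingale $-c\,\xi\cdot N$. It is thus a supermartingale with
non-negative terminal value, and $X\succeq0$.

In the buy-and-hold case, fix $t<T$ and $y_0\in\R^m$. Let $y(\cdot)$ equal $y_0$
on $[0,t]$ and be affine on $[t,T]$, with $y(T)=0$. The stochastic exponential
of $-\int(\sigma^{-1}J\dot y)\cdot dW$ is a true martingale. Indeed, stop it
when $|\ln S|$ reaches $n$. Under the resulting measures, the coefficients of
$\ln S$ are bounded uniformly in $n$, so the probability of stopping before $T$
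tends to $0$.

Under the measure $\Q\sim\P$ so defined, $e(y)\odot S$ is a martingale and
$\sup_u|S(u)|$ is integrable. By (\ref{eq:parts}), $e(y)\cdot X$ is a
$\Q$-local martingale, and it is bounded from below by an integrable variable.
Hence $e(y_0)\cdot X(t)\ge\E^\Q[\one\cdot X(T)|\Fc_t]\ge0$. As $y_0$ is
arbitrary, $X(t)\in\R_+^{1+m}$. This extends to $t=T$ by continuity. \ep

\begin{Lemma}\label{lem:closed}
If $H_n\succeq0$, $H_n\to H$ a.s.\ and $x\in\Gamma(H_n)$ for all $n$, then
$x\in\Gamma(H)$.
\end{Lemma}

\proof 1. Let $X_n$ hedge $H_n$ from $x$. By Lemma \ref{lem:pos},
$\E|X_n(t)|\le c\,\xi_\circ\cdot x$. By the theorem of Koml\'os and a diagonal
argument, some convex combinations of $X_n,X_{n+1},\dots$ converge a.s.\ at all
rational times and at $T$. By Fatou's lemma, the limit $\tilde X$ is such that
$\xi\cdot\tilde X$ is a non-negative supermartingale on these times, for every
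$\xi\in\Zc$.

Put $X(t):=\tilde X(t+)$ for $t<T$ and $X(T):=\tilde X(T)$. The limits exist
because $K^*$ spans $\R^{1+m}$. The process $X$ is c\`adl\`ag and
$\tilde K$-valued, $X(0)\preceq x$, $X(T)\succeq H$, and $\xi\cdot X$ is a
supermartingale for every $\xi\in\Zc$. The Doob--Meyer decomposition and the
martingale representation theorem, applied for constant $\xi$, give
\[
X=X(0)+\int_0^\cdot\psi\,dW+R ,
\]
where $R$ is predictable, $R(0)=0$, and the increments of $R$ lie in
$-\tilde K$.

\medskip
2. Let $\nu^k$ be the component of $\psi^k-X^k_-\sigma^{i_k}$ orthogonal to the
span of the vectors $\sigma^i-\sigma^{i_k}$, $i\in I_k$. We show that $\nu=0$.
Fix $n$, put $\beta^k:=n\nu^k/|\nu^k|$, with $0/0:=0$, and solve
\[
d\rho^k=\rho^k\big(\beta^k\,dW-\beta^k\cdot\sigma^{i_k}dt\big),\qquad\rho^k(0)=1 .
\]
Since $\beta^k\cdot\sigma^i=\beta^k\cdot\sigma^{i_k}$, the process $\rho^kS^i$
is a local martingale for each $i\in I_k$.

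Fix a closed ball centred at $\xi_\circ$ and contained in the interior of $K^*$.
For rational $t$, let $\xi$ equal $\xi_\circ$ up to $t$, let
$\xi^k(u):=\xi_\circ^k\rho^k(u)/\rho^k(t)$ afterwards, and stop $\xi$ at the
time $\tau_t\le T$ when it reaches the boundary of the ball. Then $\xi\in\Zc$.
On $(t,\tau_t]$, the finite variation part of $\xi\cdot X$ is
\[
\sum_k\xi^k\big(dR^k+n|\nu^k|\,du\big),
\]
and it must be non-positive. By continuity of $\rho$, the intervals
$(t,\tau_t)$ cover $(0,T)$. Therefore $n\int_0^T\sum_k|\nu^k|du$ is at most $c$
times the total variation of $R$, with $c$ independent of $n$. Hence $\nu=0$.

\medskip
3. There is now a unique $\phi$ with $\psi^k=\sum_{i\in I_k}\phi^iS^i\sigma^i$
and $X^k_-=\sum_{i\in I_k}\phi^iS^i$ for all $k$. It is predictable, and
$\int_0^T|\phi|^2dt<\infty$ because $\sigma^{-1}$ is continuous. So $X$ is an
admissible portfolio, with $L=X(0)-x+R$. This settles the dynamic case. In the
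buy-and-hold case each $R^k$ is non-increasing, and
\[
X^k(t)-N^k(t)\int_{(0,t]}\frac{dR^k}{N^k}\ \ge\ X^k(t)\ \ge\ 0
\]
defines a portfolio with no transfer after time $0$, which hedges $H$. \ep

\noindent{\bf Proof of Proposition \ref{prop:dual}.} Necessity follows from
Lemma \ref{lem:pos}. For the converse, put $h:=\diag[N(T)]^{-1}H$. By Lemma
\ref{lem:closed}, applied to $H1_{\{|h|\le n\}}$, we may assume that $h$ is
bounded. Consider the convex cone
\[
\Cc:=\{\tilde h\in L^\infty(\R^{1+m}):\ 0\in\Gamma(\diag[N(T)]\tilde h)\}.
\]
By (\ref{eq:shift}) and Lemma \ref{lem:closed}, its intersection with any ball
is closed under a.s.\ convergence. By the Krein--\v Smulian theorem, it is
weak$^*$ closed.

Suppose that $x\notin\Gamma(H)$, that is, $h-\diag[N(0)]^{-1}x\notin\Cc$. There
is then $\zeta\in L^1$ such that $\E[\zeta\cdot\tilde h]\le0$ on $\Cc$ and such
that $\xi^k(t):=\E[\zeta^k|\Fc_t]/N^k(t)$ satisfies
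$\E[\xi(T)\cdot H]>\xi(0)\cdot x$. It remains to check that $\xi\in\Zc_0$.

Since $-L^\infty_+\subset\Cc$, we have $\xi\ge0$. For $F\in\Fc_t$ and
$i\in I_k$, exchanging one unit of asset $i$ against baskets of zone $k$ at time
$t$ shows that
\[
\pm1_F\Big(\frac{S^i(T)}{N^k(T)}-\frac{S^i(t)}{N^k(t)}\Big)\one_k\in\Cc .
\]
Hence $\xi^kS^i$ is a martingale. Finally, let $w\in K$ and let $F\in\Fc_t$ be a
set on which $\diag[N(t)]^{-1}$ is bounded. Then
$-1_F\,\diag[N(t)]^{-1}w\in\Cc$, for all $t$ in the dynamic case and for
$t\in\{0,T\}$ in the buy-and-hold case. So $\xi(t)\in K^*$ at these times. \ep

\section{A lower bound for the cost of hedging}\label{sec:lower}

In this section $\Xi:=\Lambda$ in the dynamic case. In the buy-and-hold case
$\Xi:=\Xi_n$, with $n$ so large that $\Xi_n\supset\Lambda$. In both cases
$\Xi\subset\tilde K^*$, and $D:=\{y:e(y)\in\Xi\}$ is a compact convex set
containing $D_\Lambda$.

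\begin{Proposition}\label{prop:lower}
Let $g\succeq0$ be lower semicontinuous, and let $X(T)\succeq g(S(T))$. Then
$\xi\cdot X(0)\ge v_\Xi(\xi\odot S(0))$ for all $\xi\in\Xi$.
\end{Proposition}

We first approximate the elements of $\Mc_\Xi$ by controlled diffusions. We then
realize these as shadow prices, by steering the quoted price inside the window.

\subsection{A stability estimate}

Given a Brownian motion $B$ and a matrix-valued process $\gamma$ with $d$ rows,
let $\Ic(\gamma)$ be the process with components
$\int_0^\cdot\gamma^idB-\frac12\int_0^\cdot|\gamma^i|^2dt$.

\begin{Lemma}\label{lem:stab}
For each $n$, on some filtered probability space, let
\[
U_n=U_n(0)+\Ic(\Sigma_n(\cdot,U_n)),\qquad V_n=V_n(0)+\Ic(\gamma_n).
\]
Assume that the progressively measurable fields $\Sigma_n(t,u)$ are Lipschitz in
$u$ on bounded sets, uniformly in $(n,t,\omega)$, and that the initial values
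are deterministic with a common limit. Assume also that
$\int_0^T|\gamma_n|^2dt$ is bounded in probability, and that
\[
\eps_n(t):=\int_0^t|\Sigma_n(u,V_n(u))-\gamma_n(u)|^2du
\]
tends to $0$ in probability at $t=T$. Then $\sup_t|U_n(t)-V_n(t)|\to0$ in
probability.
\end{Lemma}

\proof Fix a large $r$. Let $\tau\le T$ be the first time when $|V_n|$ or
$\int_0^\cdot|\gamma_n|^2$ reaches $r$, or when $|U_n-V_n|$ or $\eps_n$ reaches
$1$. Then
\[
\delta(t):=\int_0^{t\wedge\tau}|\Sigma_n(u,U_n)-\gamma_n|^2du
\le c\int_0^{t\wedge\tau}|U_n-V_n|^2du+2(\eps_n(T)\wedge1)\le c .
\]
By the Cauchy--Schwarz inequality, the finite variation part of $U_n-V_n$ is
bounded on $[0,t\wedge\tau]$ by $c\sqrt{\delta(t)}$. Doob's inequality and
Gronwall's lemma give
\[
\E\sup_{t\le\tau}|U_n-V_n|^2\le
c\big(|U_n(0)-V_n(0)|^2+\E[\eps_n(T)\wedge1]\big)\longrightarrow0 .
\]
Both $\int_0^T|\gamma_n|^2$ and $\sup|V_n|$ are bounded in probability. Hence
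the upper limit in $n$ of the probability of $\{\tau<T\}$ tends to $0$ as
$r\to\infty$. \ep

\subsection{Reduction to simple processes}

We call $V$ {\sl simple} if, on some filtered probability space with a
$d$-dimensional Brownian motion $B$, it solves
\begin{equation}\label{eq:simple}
V=\ln S(0)+Jy_0+\Ic\big(\sigma(\cdot,e^{V-Jy})+J\mu\big).
\end{equation}
Here $\mu$ is a bounded progressively measurable $\M^{m,d}$-valued process. The
point $y_0$ and the progressively measurable process $y$ take their values in
some compact convex set $D'\subset{\rm int}\,D$.

\begin{Lemma}\label{lem:simple}
Let $\xi\in\Xi$ and $Z\in\Mc_\Xi(\xi\odot S(0))$. There are simple processes
$V_n$ such that $V_n(0)\to\ln Z(0)$ and $V_n(T)\to\ln Z(T)$ in law.
\end{Lemma}

\proof 1. Let $r:=1+(d-m)^2$. For a probability vector $(p_j)_{j\le r}$, points
$y_j\in D$ and matrices $\nu_j\in\M^{m,d}$, consider the block matrix
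\[
\Sigma(t,u):=\big(\sqrt{p_j}\,\sigma(t,e^{u-Jy_j})+J\nu_j\big)_{j\le r}
\in\M^{d,rd}.
\]
Every positive semi-definite $a$ with $\Pi a\Pi'\in A_\Xi(t,e^u)$ is of the form
$\Sigma\Sigma'$. Indeed, Carath\'eodory's theorem provides $(p_j,y_j)$ such that
the matrix $\Sigma_0$ obtained with $\nu=0$ satisfies
$\Pi\Sigma_0\Sigma_0'\Pi'=\Pi a\Pi'$. Put $\gamma:=(a^{1/2},0,\dots,0)$. The
rows of $\Pi\gamma$ and of $\Pi\Sigma_0$ have the same Gram matrix, so
$\Pi\gamma O=\Pi\Sigma_0$ for some orthogonal matrix $O$. As
$\ker\Pi={\rm Im}\,J$, we get $\gamma O=\Sigma_0+J\nu$ for some $\nu$.

A continuous map on a $\sigma$-compact metric space has a Borel right inverse on
its image. We can thus choose progressively measurable controls $(p,y,\nu)$ such
that $a(t)=\Sigma\Sigma'(t,\ln Z(t))$ a.e. Since $\sigma$ is bounded,
$\int_0^T|\nu|^2dt<\infty$. A continuous local martingale with bracket
$\int\Sigma\Sigma'dt$ can be written $\int\Sigma\,dB$ on an extension of the
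space (Ikeda and Watanabe 1989, Section II.7). Hence
\[
\ln Z=\ln Z(0)+\Ic(\Sigma(\cdot,\ln Z)),
\]
for a Brownian motion $B=(B_1,\dots,B_r)$ made of $d$-dimensional blocks. We
denote its filtration by $(\mathcal G_t)$.

\medskip
2. Approximate the controls by adapted controls which are constant on the
intervals of a uniform grid, with $p_j$ bounded away from $0$, $\nu$ bounded,
and $y_j$ in a compact convex subset of ${\rm int}\,D$. The convergence is in
measure for $(p,y)$, and in $L^2(dt)$, in probability, for $\nu$. Also
approximate $\xi$ by $e(y_0)$ with $y_0\in{\rm int}\,D$. By Lemma
\ref{lem:stab}, the corresponding solutions converge to $\ln Z$. It is therefore
enough to approximate $U(T)$, where
$U=\ln S(0)+Jy_0+\Ic(\Sigma(\cdot,U))$ for one such control.

\medskip
3. Refine the grid to mesh $h$, and let $\underline t$ be the last grid point
not exceeding $t$. Cut each interval $[\underline t,\underline t+h)$ into
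consecutive pieces of lengths $p_1h,\dots,p_rh$. Define a continuous process
$\tilde B$ whose increments on the $j$-th piece follow the path
\[
u\mapsto\sqrt{p_j}\,\big(B_j(\underline t+u/p_j)-B_j(\underline t)\big),
\qquad0\le u\le p_jh .
\]
The $p_j$ are $\mathcal G_{\underline t}$-measurable. By scaling, $\tilde B$ is
a Brownian motion for the filtration
$\mathcal G_{\underline t}\vee\sigma(\tilde B(u),u\le t)$, and for its usual
augmentation. Let $V_h$ be the simple process driven by $\tilde B$, with
controls $y=y_j$ and $\mu=\nu_j/\sqrt{p_j}$ on the $j$-th piece.

Form the Euler schemes of $U$ and of $V_h$, by freezing the time and the state
in $\sigma$ at the last grid point. Over a grid interval, both have the
increment
\[
\sum_j\gamma_j\big(B_j(\underline t+h)-B_j(\underline t)\big)
-\frac h2\sum_j(|\gamma_j^i|^2)_{i\le d},
\]
where $\gamma_j$ is the $j$-th block of $\Sigma$ at the frozen point. So they
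coincide on the grid. Their coefficients are bounded uniformly in $h$, and
$\sigma$ is uniformly continuous on compact sets. Lemma \ref{lem:stab} therefore
applies to each scheme, and $V_h(T)\to U(T)$ in probability. \ep

\subsection{Proof of Proposition \ref{prop:lower}}

1. Define $\Phi(u,y):=e(y)\cdot g(e^{u-Jy})$ for $y\in{\rm int}\,D_\Lambda$, and
$\Phi(u,y):=0$ otherwise. This function is non-negative and lower
semicontinuous, and $\sup_y\Phi(u,y)=G(e^u)$. By the hedging inequality and
Lemma \ref{lem:pos}, a.s.,
\begin{equation}\label{eq:Phi}
e(y)\cdot X(T)\ge\Phi(\ln S(T)+Jy,y)\qquad\mbox{for all }y\in D .
\end{equation}
Let $\Psi$ be bounded and Lipschitz with $0\le\Psi\le\Phi$, and put
$\Psi^*(u):=\max_{y\in D}\Psi(u,y)$. Now $\Phi$ is an increasing limit of such
functions. By Lemma \ref{lem:simple} and monotone convergence, it suffices to
show that
\begin{equation}\label{eq:goal}
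e(y_0)\cdot X(0)\ge\E^\Q[\Psi^*(V(T))]
\end{equation}
for each simple $V$, where $\Q$ is the probability of the space carrying $V$.
Fix $\eps>0$. After enlarging $D'$, we can choose a Borel map
$\kappa:\R^d\to D'$ with $\Psi(u,\kappa(u))\ge\Psi^*(u)-\eps$.

\medskip
2. Let $M:=\int_0^\cdot\mu\,dB$. For $0<\delta<T$, let $y_\delta$ equal $y$ on
$[0,T-\delta)$ and $\kappa(V(T-\delta))$ on $[T-\delta,T]$. At negative times
put $M:=0$ and $y_\delta:=y_0$. Define
\[
Y_\delta(t):=M(t)+\frac1\delta\int_{t-\delta}^t(y_\delta-M)(u)\,du .
\]
This is an It\^o process with $Y_\delta(0)=y_0$ and martingale part $M$. It is
within
\[
\omega_\delta(t):=\sup\{|M(u)-M(u')|:\ u,u'\le t,\ |u-u'|\le\delta\}
\]
of the moving average of $y_\delta$, which lies in $D'$. Hence, a.s., as
$\delta\to0$, we have $Y_\delta(t)\to y(t)$ for a.e.\ $t$, and
$Y_\delta(T)-\kappa(V(T-\delta))\to0$.

Let $\tau'\le T$ be the first time when $\omega_\delta$ reaches
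${\rm dist}(D',\partial D)$. Then $\Q[\tau'<T]\to0$. On $[0,\tau']$, the process
$Y_\delta$ stays in $D$ and its drift is bounded. Solve
\[
U_\delta=V(0)+\Ic\big(\sigma(\cdot,e^{U_\delta-JY_\delta(\cdot\wedge\tau')})
+J\mu\big).
\]
By Lemma \ref{lem:stab}, $U_\delta\to V$ uniformly in probability. Let $\tau$ be
the minimum of $\tau'$ and of the first time when $|U_\delta|\ge1/\delta$. We
obtain
\begin{equation}\label{eq:track}
\liminf_{\delta\to0}\E^\Q\big[\Psi(U_\delta(T),Y_\delta(T))1_{\{\tau=T\}}\big]
\ge\E^\Q[\Psi^*(V(T))]-\eps .
\end{equation}

\medskip
3. Put $S_\delta:=e^{U_\delta-JY_\delta}$. Then $S_\delta(0)=S(0)$. On
$[0,\tau]$ the process $S_\delta$ stays in a compact subset of $\Oc$, and the
terms $J\mu\,dB$ cancel in $d\ln S_\delta$. Thus
\[
dS_\delta=\diag[S_\delta]\,\sigma(t,S_\delta)\,(dB+\vartheta\,dt)
\qquad\mbox{on }[0,\tau],
\]
with $\vartheta$ bounded. By Girsanov's theorem,
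$\hat W:=B+\int_0^{\cdot\wedge\tau}\vartheta\,dt$ is a Brownian motion under a
measure equivalent to $\Q$.

The processes $S,\phi,L,X$ are functionals of $W$. Evaluate them at $\hat W$,
keeping the same names. The portfolio equation, the inclusion $X\in\tilde K$ and
(\ref{eq:Phi}) then hold $\Q$-a.s., and $S=S_\delta$ on $[0,\tau]$ by pathwise
uniqueness. On this interval, $e(Y_\delta)\in\tilde K^*$ and
$e(Y_\delta)\odot S=e^{U_\delta}$ is a $\Q$-martingale. By (\ref{eq:parts}),
$e(Y_\delta)\cdot X$, stopped at $\tau$, is a non-negative $\Q$-supermartingale.
With (\ref{eq:Phi}), this gives
\[
e(y_0)\cdot X(0)\ge\E^\Q\big[\Psi(U_\delta(T),Y_\delta(T))1_{\{\tau=T\}}\big].
\]
In view of (\ref{eq:track}), this proves (\ref{eq:goal}). \ep

\section{Proof of Theorems \ref{thm:main} and \ref{thm:price} and of Corollary
\ref{cor}}\label{sec:proofs}

\noindent{\bf Proof of Theorem \ref{thm:price}.} (i) Adding $cN$ to $g$ adds
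$c(1+\sum_{i=1}^dz^i)$ to $G(z)$, to $v(z)$ and to $\bar v(z)$. By
(\ref{eq:shift}) we may thus assume that $g\succeq0$. Since $X(0)\preceq x$, the
inclusions $\subset$ follow from Proposition \ref{prop:lower}.

Conversely, let $x$ satisfy the stated inequalities, and let $\xi\in\Zc_0$. We
check the condition of Proposition \ref{prop:dual}. After adding $\eps\one$ and
normalizing, we may assume that all components of $\xi$ are positive and that
$\xi(0)\in\Lambda$. Put $\eta:=\xi/\xi^0$. In the dynamic case let
$\Xi:=\Lambda$ and $\tau:=T$. In the buy-and-hold case let
$\Xi:=\Xi_n\supset\Lambda$, and let $\tau\le T$ be the exit time of $\eta$ from
$\Xi_n$.

As $S$ is a martingale, so are the processes $\xi^{k(i)}(\cdot\wedge\tau)S^i$.
Hence $Z:=\eta(\cdot\wedge\tau)\odot S$ is a martingale under
$\Q:=\xi^0(\tau)\cdot\P$. It is an It\^o process, with $\Pi\ln Z=\Pi\ln S$ and
$S=Z/\eta(\cdot\wedge\tau)$. Therefore $Z\in\Mc_\Xi(\xi(0)\odot S(0))$. Since
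$\eta(T)\in\Lambda$ and $G\ge0$,
\[
\E\big[\xi(T)\cdot g(S(T))1_{\{\tau=T\}}\big]\le\E^\Q[G(Z(T))]
\le v_\Xi(\xi(0)\odot S(0))\le\xi(0)\cdot x .
\]
In the buy-and-hold case we conclude by letting $n\to\infty$.

\medskip
(ii) The argument is the same for both classes. The claims $g_n$ are continuous
by (F1). If $X$ hedges $g$, then Lemma \ref{lem:pos}, with constant $\xi$, gives
$X(T_n)\succeq\E[X(T)|\Fc_{T_n}]\succeq g_n(S(T_n))$.

Conversely, suppose that $X_n$ hedges $g_n$ from $x$, for each $n$. Then
$\E[\xi_\circ\cdot g_n(S(T_n))]\le\xi_\circ\cdot x$, so $g(S(T))$ is integrable.
Thus $g_n(S(T_n))\to g(S(T))$ in $L^1$, and a.s.\ along a subsequence. Let
$\xi\in\Zc_0$ and $\xi_\eps:=\xi+\eps\xi_\circ$. Almost surely,
$\xi_\eps(T_n)\in K^*$ for $n$ large. Along the subsequence we therefore have
\[
\liminf_n\ \xi_\eps(T_n)\cdot X_n(T_n)\ge\xi_\eps(T)\cdot g(S(T)).
\]
Lemma \ref{lem:pos} and Fatou's lemma give
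$\E[\xi_\eps(T)\cdot g(S(T))]\le\xi_\eps(0)\cdot x$. Let $\eps\to0$ and apply
Proposition \ref{prop:dual}. \ep

\noindent{\bf Proof of Theorem \ref{thm:main}.} All the above results apply to
arbitrary initial data. Under $(HA)$ we have $A_{\Xi_n}\subset A_\Lambda$, hence
$\bar v\le v$. By Theorem \ref{thm:price}, first for lower semicontinuous and
then for Borel claims, $\Gamma(g)\subset\Gamma^{BH}(g)$. The other inclusion is
trivial. These sets are closed by Proposition \ref{prop:dual}, so a finite price
is attained. This proves that (i) implies (ii), and (ii) clearly implies (iii).

Suppose now that $(HA)$ fails. We construct a counterexample to (iii).

\medskip
1. By separation, there are $t_0$, $z_*\in\Oc$, $\eta\in\Ec$ and a symmetric
matrix $M$ such that
\[
\beta_0:=\max_{\xi\in\Lambda}\tfrac12\Tr[M\alpha(t_0,z_*/\xi)]
\ <\ \beta_1:=\tfrac12\Tr[M\alpha(t_0,z_*/\eta)].
\]
By continuity we may take $t_0<T$. Put $\chi_*:=\Pi\ln z_*$. Choose a smooth
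compactly supported $q$ on $\R^{d-m}$ with $q(\chi_*)=0$, $Dq(\chi_*)=0$ and
$D^2q(\chi_*)=M$.

Let $0<h\le\rho\le1/2$, with $h\le T-t_0$. Take $T_0:=t_0+h$ and
$S(t_0):=z_*/\overline\xi$, and consider the bounded continuous cash claim
\[
g^0(s):=q(\Pi\ln s)-\kappa\sum_{k=1}^m
\big(1-\underline\xi^k s^{i_k}/z_*^{i_k}\big)^+,
\qquad\kappa:=\frac2\rho\big(2\|q\|_\infty+|\beta_0|T\big).
\]
For a process $Z$, write $\chi:=\Pi\ln Z$ and $Y^k:=Z^{i_k}/z_*^{i_k}$ for
$1\le k\le m$. Since $\underline\xi$ is the smallest element of $\Lambda$,
\[
G(Z)=q(\chi)-\kappa\sum_k(1-Y^k)^+ .
\]

\medskip
2. Let $Z$ solve $dZ^i=Z^i(\sigma^i-\sigma^{i_{k(i)}})(t,Z/\eta)\,dW$, with
$Z(t_0)=z_*=\overline\xi\odot S(t_0)$. It belongs to $\Mc_{\Xi_n}(z_*)$ for $n$
large, and $Y^k\equiv1$. Theorem \ref{thm:price} and It\^o's formula give
\begin{equation}\label{eq:BHlow}
p^{BH}(g)\ge\E[q(\chi(T_0))]=\beta_1h+o(h).
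\end{equation}

\medskip
3. Now let $Z\in\Mc_\Lambda(\xi\odot S(t_0))$, with $\xi\in\Lambda$. Then
$\chi(t_0)=\chi_*$ and $Y^k(t_0)\le1$. Let $\tau\le T_0$ be the first time when
$\sum_k|Y^k-1|\ge\rho$. Since $Y^k$ is a martingale with mean at most $1$,
\[
\rho\,\P[\tau<T_0]\le\sum_k\E|Y^k(\tau)-1|
\le2\sum_k\E(1-Y^k(\tau))^+\le2\sum_k\E(1-Y^k(T_0))^+ .
\]
By the choice of $\kappa$, it follows that
\begin{equation}\label{eq:stop}
\E[G(Z(T_0))]\le\E\big[q(\chi(\tau))+\beta_0(T_0-\tau)\big].
\end{equation}

In the rest of the proof, $c$ does not depend on $(\rho,h,\xi,Z)$. The
covariance $\Pi a\Pi'$ of $\chi$ is bounded. Its drift $b$ has components
$-\frac12(a^{ii}-a^{i_ki_k})$, for $i\in I_k\setminus\{i_k\}$, where
$a^{00}:=0$. The quantity $(\sqrt{a^{ii}}-\sqrt{a^{i_ki_k}})^2$ is at most the
corresponding diagonal entry of $\Pi a\Pi'$. Hence
$|b|^2\le c(1+\sum_ka^{i_ki_k})$. Before $\tau$ we have $Y^k\ge1/2$, so
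\[
\E\int_{t_0}^\tau\sum_ka^{i_ki_k}dt\le4\,\E|Y(\tau)-Y(t_0)|^2\le16\rho^2 .
\]
Consequently
\[
\E\int_{t_0}^\tau|b|^2dt\le c(h+\rho^2),\qquad
\E\sup_{t\le\tau}|\chi(t)-\chi_*|^2\le ch .
\]
As $|Dq(\chi)|\le c|\chi-\chi_*|$, the Cauchy--Schwarz inequality gives
\[
\E\int_{t_0}^\tau|Dq(\chi)\cdot b|\,dt\le ch(\sqrt h+\rho).
\]

Next, $\frac12\Tr[D^2q(\chi)\Pi a\Pi']\le F(t,Z)$, where
\[
F(t,z):=\max_{\xi\in\Lambda}\tfrac12\Tr[D^2q(\Pi\ln z)\,\alpha(t,z/\xi)].
\]
The function $F$ is bounded and continuous, and $F(t_0,z_*)=\beta_0$. The pair
$(\chi,Y)$ determines $Z$ continuously. So, before $\tau$ and on the event
$\{\sup_{t\le\tau}|\chi-\chi_*|\le\rho\}$, we have
$F(t,Z)\le\beta_0+\eps(\rho)$, for a modulus $\eps(\rho)\downarrow0$. The
complementary event has probability at most $ch/\rho^2$. Applying It\^o's
formula in (\ref{eq:stop}), and then Theorem \ref{thm:price}, we obtain
\[
p(g)\le h\big(\beta_0+c\rho+\eps(\rho)+c\sqrt h+ch/\rho^2\big).
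\]
Choose $\rho$ with $\beta_0+c\rho+\eps(\rho)<\beta_1$, and then $h$ small. By
(\ref{eq:BHlow}), $p(g)<p^{BH}(g)$. \ep

\noindent{\bf Proof of Corollary \ref{cor}.} We show that $x\in\Gamma(g)$ if and
only if
\begin{equation}\label{eq:cor}
x\succeq\big(\E[C(S^f(T);\Delta)],\ \diag[\Delta]S^c(0)\big)
\end{equation}
for some $\Delta$ for which the expectation is finite. The corollary is the case
$x=w\one_0$. This statement is invariant under the addition of $cN$ to $g$ and
of $cN(0)$ to $x$, so we assume that $g\succeq0$. Letting $s^c\to0$ shows that
$C\ge0$. A portfolio holding $\Delta$ shares of $S^c$ hedges $g$ exactly when
$X^0(T)\ge\ell_\Delta(S(T))$.

\medskip
1. The process $S^f$ solves an autonomous equation with locally Lipschitz
volatility $\alpha^{1/2}$, driven by the Brownian motion
$\int\alpha^{-1/2}\Pi\sigma\,dW$. By martingale representation, an integrable
$C(S^f(T);\Delta)$ is replicated from its expectation by trading in $S^f$, with
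non-negative wealth. By (F2), it dominates $\ell_\Delta(S(T))$ a.s. So
(\ref{eq:cor}) is sufficient.

\medskip
2. Let $x\in\Gamma(g)$. By Theorem \ref{thm:main} there is a buy-and-hold hedge
$X$; let it hold $\Delta$ shares of $S^c$. By Lemma \ref{lem:pos}, $X^0$ is a
non-negative supermartingale. Fix $n$, put $\ell:=\ell_\Delta^+\wedge n$, and
for $0<\theta<T$ let $f_\theta(s):=\E[\ell(S(T))|S(\theta)=s]$. This function is
continuous by (F1), and $X^0\one_0$ is a buy-and-hold hedge of the cash claim
$f_\theta\one_0$ with maturity $\theta$.

Let $\kappa$ be a Borel map with finitely many values in $(0,\infty)^m$. Since
$\alpha$ does not depend on $s^c$, the martingale
$Z:=(S^f,\E[\kappa(S^f(\theta))|\Fc_\cdot])$ belongs to
$\Mc_\Xi(\eta\odot S(0))$ for some $\eta\in\Ec$ and every $\Xi$. Proposition
\ref{prop:lower} gives $X^0(0)\ge\E[f_\theta(Z(\theta))]$. Optimizing over
$\kappa$, we get
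\begin{equation}\label{eq:theta}
X^0(0)\ge\int_\Oc\Big(\sup_{z^c}f_\theta(s^f,z^c)\Big)\pi(\theta,s)\,ds .
\end{equation}

Let $\theta\uparrow T$. By (F2) and Scheff\'e's lemma,
$\pi(\theta,\cdot)\to\pi(T,\cdot)$ in $L^1$. Approximating $\ell$ by continuous
functions, we deduce that $\ell(S(\theta))\to\ell(S(T))$ in $L^1$. Also
$f_\theta(S(\theta))\to\ell(S(T))$ in $L^1$, by martingale convergence. It
follows that $\int|f_\theta-\ell|\,\pi(T,s)\,ds\to0$. Since $\pi(T,\cdot)>0$, we
have $f_\theta\to\ell$ a.e.\ along a sequence. Along it, for a.e.\ $s^f$,
\[
\liminf\ \sup_{z^c}f_\theta(s^f,z^c)\ge
\mathop{\rm ess\,sup}_{s^c}\ell(s^f,s^c)=C(s^f;\Delta)\wedge n .
\]
Apply Fatou's lemma in (\ref{eq:theta}) and let $n\to\infty$. This gives
$X^0(0)\ge\E[C(S^f(T);\Delta)]$. As $x\succeq X(0)$, (\ref{eq:cor}) follows. \ep

\section*{References}
\begingroup
\setlength{\parindent}{0pt}\setlength{\parskip}{2mm}

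{\sc Aronson, D.G.} (1968), ``Non-negative solutions of linear parabolic
equations'', {\sl Ann. Scuola Norm. Sup. Pisa}, 22, 607--694.

{\sc Avellaneda, M., Levy, A. and Par\'as, A.} (1995), ``Pricing and hedging
derivative securities in markets with uncertain volatilities'', {\sl Applied
Mathematical Finance}, 2, 73--88.

{\sc Bentahar, I. and Bouchard, B.} (2004), ``Explicit characterization of the
super-replication strategy in financial markets with partial transaction
costs'', arXiv:math/0412247. Published in {\sl Stochastic Processes and their
Applications}, 117 (2007). We refer to the arXiv version.

{\sc Blum, B.} (2009), ``The face-lifting theorem for proportional transaction
costs in multiasset models'', {\sl Statistics and Decisions}, 27, 357--369.

{\sc Bogachev, V.I., Krylov, N.V., R\"ockner, M. and Shaposhnikov, S.V.} (2015),
{\sl Fokker--Planck--Kolmogorov Equations}, American Mathematical Society.

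{\sc Bouchard, B. and Touzi, N.} (2000), ``Explicit solution to the multivariate
super-replication problem under transaction costs'', {\sl Annals of Applied
Probability}, 10, 685--708.

{\sc Campi, L. and Schachermayer, W.} (2006), ``A super-replication theorem in
Kabanov's model of transaction costs'', {\sl Finance and Stochastics}, 10,
579--596.

{\sc Chassagneux, J.-F., Elie, R. and Kharroubi, I.} (2015), ``When terminal
facelift enforces delta constraints'', {\sl Finance and Stochastics}, 19,
329--362.

{\sc Cvitani\'c, J., Pham, H. and Touzi, N.} (1999), ``A closed-form solution to
the problem of super-replication under transaction costs'', {\sl Finance and
Stochastics}, 3, 35--54.

{\sc Davis, M. and Clark, J.M.C.} (1994), ``A note on super-replicating
strategies'', {\sl Phil. Trans. Roy. Soc. London A}, 347, 485--494.

{\sc Dolinsky, Y. and Neufeld, A.} (2018), ``Super-replication in fully
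incomplete markets'', {\sl Mathematical Finance}, 28, 483--515.

{\sc Dolinsky, Y. and Soner, H.M.} (2017), ``Convex duality with transaction
costs'', {\sl Mathematics of Operations Research}, 42, 448--471.

{\sc El Karoui, N., Nguyen, D.H. and Jeanblanc-Picqu\'e, M.} (1987),
``Compactification methods in the control of degenerate diffusions: existence of
an optimal control'', {\sl Stochastics}, 20, 169--219.

{\sc El Karoui, N. and Quenez, M.-C.} (1995), ``Dynamic programming and pricing
of contingent claims in an incomplete market'', {\sl SIAM J. Control Optim.},
33, 29--66.

{\sc Guasoni, P., R\'asonyi, M. and Schachermayer, W.} (2008), ``Consistent
price systems and face-lifting pricing under transaction costs'', {\sl Annals of
Applied Probability}, 18, 491--520.

{\sc Ikeda, N. and Watanabe, S.} (1989), {\sl Stochastic Differential Equations
and Diffusion Processes}, second edition, North-Holland.

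{\sc Kabanov, Yu.} (1999), ``Hedging and liquidation under transaction costs in
currency markets'', {\sl Finance and Stochastics}, 3, 237--248.

{\sc Kabanov, Yu. and Last, G.} (2002), ``Hedging under transaction costs in
currency markets: a continuous-time model'', {\sl Mathematical Finance}, 12,
63--70.

{\sc Kramkov, D.} (1996), ``Optional decomposition of supermartingales and
hedging contingent claims in incomplete security markets'', {\sl Probability
Theory and Related Fields}, 105, 459--479.

{\sc Levental, S. and Skorohod, A.V.} (1997), ``On the possibility of hedging
options in the presence of transaction costs'', {\sl Annals of Applied
Probability}, 7, 410--443.

{\sc Lyons, T.J.} (1995), ``Uncertain volatility and the risk-free synthesis of
derivatives'', {\sl Applied Mathematical Finance}, 2, 117--133.

{\sc Soner, H.M., Shreve, S. and Cvitani\'c, J.} (1995), ``There is no
nontrivial hedging portfolio for option pricing with transaction costs'',
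{\sl Annals of Applied Probability}, 5, 327--355.

{\sc Stroock, D.W. and Varadhan, S.R.S.} (1979), {\sl Multidimensional Diffusion
Processes}, Springer.

\endgroup
\end{document}
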